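\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\textnormal{\textsf{P}}}
\newcommand{\E}{\textnormal{\textsf{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Collisions in recurrent random environments: a short proof]
{A short proof of the collision criteria for walkers in recurrent random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devulder, Gantert and P\`ene determined when $m$ simple random walks and $r$ Sinai walks on $\Z$, moving in $I$ independent environments, form a recurrent chain, and when they all meet infinitely often. We give a short, self-contained proof of both theorems. The two localization results of the original proof are replaced by one inequality: if $u_N(k)$ is the quenched mean fraction of the time interval $[N,2N)$ that a Sinai walk spends at $k$, then $\E\sqrt{u_N(k)}\le C(\log N)^{-2}$. This inequality follows from a gambler's ruin estimate for the potential.
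\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

By P\'olya's theorem \cite{Polya}, $d$ independent simple symmetric random walks (SRW) on $\Z$ visit the origin together infinitely often precisely when $d\le2$. If the meeting place is left free, the condition becomes $d\le 3$, see Dvoretzky and Erd\H{o}s \cite{DE}. For the relation between recurrence and collisions on other graphs we refer to \cite{KP,BPS}.

Recurrent random walks in random environment (RWRE), or Sinai walks \cite{Solomon,Sinai}, meet much more easily. Any number of them visit the origin together infinitely often, whether their environments are independent \cite{Zeitouni,GKP} or identical \cite{GKP}; see also \cite{Gallesco}. Devulder, Gantert and P\`ene \cite{DGP} settled both questions for an arbitrary mixture of SRW and Sinai walks. The purpose of this note is to give a short proof of their two theorems.

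Fix integers $m,r\ge0$ with $d:=m+r\ge1$. The {\it environment} $\omega=(\omega^{(1)},\dots,\omega^{(r)})$ consists of $r$ sequences $\omega^{(j)}=(\omega^{(j)}_x)_{x\in\Z}$, each of them i.i.d. The first $I$ sequences are independent, possibly with different laws, and each remaining sequence is equal to one of these. We write $\p$ for the law of $\omega$ and $\E$ for its expectation. With $\rho^{(j)}_x:=(1-\omega^{(j)}_x)/\omega^{(j)}_x$, the standing assumption is that, for some $\e_0\in(0,1/2)$ and all $j$,
\begin{equation}\label{hyp}
\p\big[\e_0\le\omega^{(j)}_0\le1-\e_0\big]=1,\qquad
\E\big[\log\rho^{(j)}_0\big]=0,\qquad
\E\big[(\log\rho^{(j)}_0)^2\big]>0 .
\end{equation}
Under the {\it quenched law} $P^y_\omega$, the Markov chain
$$
Y_n:=\big(S^{(1)}_n,\dots,S^{(m)}_n,Z^{(1)}_n,\dots,Z^{(r)}_n\big),\qquad n\ge0,
$$
starts at $y\in\Z^d$ and has independent coordinates. Each $S^{(i)}$ is a SRW, and $Z^{(j)}$ jumps from $x$ to $x+1$ with probability $\omega^{(j)}_x$ and to $x-1$ otherwise. We put $P_\omega:=P^0_\omega$. The {\it annealed law} is $\PP[\cdot]:=\int P_\omega[\cdot]\,\p(\mathrm d\omega)$, with expectation $\EE$. We call $Y$ recurrent if $0$ is a recurrent state, that is, if $\sum_nP_\omega[Y_n=0]=\infty$.

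\begin{thm}[{\cite[Theorem 1.1]{DGP}}]\label{thmRec}
For $\p$-almost every $\omega$, the chain $Y$ is recurrent when $m\le1$ or $m=d=2$, and transient in all other cases.
\end{thm}

It remains to decide whether the walkers meet infinitely often (i.o.) when $m\ge2$ and $r\ge1$. Here the number of environments matters.

\begin{thm}[{\cite[Theorem 1.2]{DGP}}]\label{thmCol}
The following statements hold for $\p$-almost every $\omega$.
\begin{itemize}
\item[(i)] If $m\ge3$ and $r\ge1$, then
$P_\omega\big[S^{(1)}_n=S^{(2)}_n=S^{(3)}_n=Z^{(1)}_n\text{ i.o.}\big]=0$.
\item[(ii)] If $m=2$ and $r\ge I=1$, then
$P_\omega\big[S^{(1)}_n=S^{(2)}_n=Z^{(1)}_n=\dots=Z^{(r)}_n\text{ i.o.}\big]=1$.
\item[(iii)] If $m=2$ and $r\ge I\ge2$, then
$P_\omega\big[S^{(1)}_n=S^{(2)}_n=Z^{(1)}_n=Z^{(2)}_n\text{ i.o.}\big]=0$.
\end{itemize}
In particular, in cases (i) and (iii) the $d$ walkers meet only finitely often.
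\end{thm}

Most of \cite{DGP} is devoted to two localization results. For (iii), the walk is localized in a union of several valleys of the potential. This uses the Koml\'os--Major--Tusn\'ady approximation, the $h$-extrema of Brownian motion and a case analysis of the passages between valleys. For (ii), a second family of good environments is built, and the walk is coupled with a stationary reflected walk. Part (iii) also follows from the later annealed local limit theorem of Devulder \cite{Dev}, whose proof requires a path decomposition of the potential, renewal theory and again a coupling.

We use none of these tools. Instead we prove two estimates that are averaged both over the environment and over a block of times.

\begin{prop}\label{propIndep}
If $I\ge2$, then as $N\to\infty$,
$$
\frac1N\sum_{n=N}^{2N-1}\PP\big[Z^{(1)}_n=Z^{(2)}_n\big]=O\Big(\frac{\log\log N}{(\log N)^2}\Big).
$$
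\end{prop}

\begin{prop}\label{propSame}
If $r\ge I=1$, then
$$
\liminf_{N\to\infty}\ \frac1N\sum_{n=N}^{2N-1}\PP\Big[Z^{(1)}_n=\dots=Z^{(r)}_n,\ \big|Z^{(1)}_n\big|\le\sqrt N\Big]>0 .
$$
\end{prop}

The main point of this note is that both estimates come from the same upper bound. Let $u_N$ be the quenched law of one Sinai walk at a uniformly chosen time in $[N,2N)$. Proposition \ref{propKey} states that $\E\sqrt{u_N(k)}\le C(\log N)^{-2}$ for every $k$, and Lemma \ref{lemConf} states that $u_N$ is essentially carried by $O((\log N)^2)$ sites. For independent environments, $\E\sqrt{u^{(1)}_N(k)u^{(2)}_N(k)}$ factorizes, and we gain a second factor $(\log N)^{-2}$. For a common environment, the sum of $\E\sqrt{u_N(k)}$ over the relevant sites is bounded, and this forces $u_N$ to have large atoms. We never need to know where these atoms are. In particular, we do not recover the fixed-time localization results of \cite{DGP}.

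Several steps are taken from earlier work. The proof of (i), the reduction of (ii) and (iii) to meeting probabilities of Sinai walks, and the second moment bound in (ii) follow \cite[Section 3]{DGP}. Stopping the walk at a site of lower potential and then using reversibility, as we do in \eqref{green}, is the idea of \cite[Proposition 2.1]{DGP}. Inequality \eqref{barrier} is a version of \cite[Lemma 7]{Golosov}. The Cauchy--Schwarz bound \eqref{lower} is standard, and is applied to a reflected Sinai walk in \cite{GKP}. The quenched zero--one law for collisions is that of \cite[Proposition 2.1]{BPS}, and we prove it by the excursion argument of \cite{BF}. Fractional moments of Green functions are a familiar device in Anderson localization \cite{AM}, although no result of that theory is used here. Apart from textbook facts (see \cite{Durrett}), everything we need is proved below.

Section \ref{secOne} contains the two estimates on a single walk. In Section \ref{secProd} we prove the theorems, assuming Propositions \ref{propIndep} and \ref{propSame}. These are proved in Sections \ref{secIndep} and \ref{secSame}. Throughout, $N$ is a large integer,
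$$
L:=\log N,\qquad \ell:=\lceil L^2\rceil,
$$
and $c,C$ denote positive constants which depend only on $d$, $\e_0$ and $\p$ and may change from line to line.

\section{An occupation time estimate for the RWRE}\label{secOne}

In this section $Z$ is a single Sinai walk, in an environment $\omega=(\omega_x)_{x\in\Z}$ satisfying \eqref{hyp}. Let $p_n(x,y):=P^x_\omega[Z_n=y]$ and $\tau(z):=\inf\{n\ge0:Z_n=z\}$. We study the random probability measure
$$
u_N(k):=\frac1N\sum_{n=N}^{2N-1}p_n(0,k),\qquad k\in\Z .
$$

\begin{prop}\label{propKey}
For all large $N$ and all $k\in\Z$, we have $\E\sqrt{u_N(k)}\le C L^{-2}$.
\end{prop}

\begin{lem}\label{lemConf}
There is $q\in(0,1)$ such that, for all large $N$ and all integers $M\ge1$,
$$
\sum_{|k|\ge M\ell}\E\,u_N(k)\le 2q^M+C/N .
$$
\end{lem}

We first recall some classical formulas. The {\it potential} $V$ is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$ for $x\in\Z$. Thus $(V(x))_{x\ge0}$ and $(V(-x))_{x\ge0}$ are independent centered random walks. Their steps have variance $\sigma^2>0$ and are bounded in absolute value by $a_0:=\log((1-\e_0)/\e_0)$.

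The measure $e^{-V(x)}/\omega_x$ is reversible for $Z$. Hence, for all $n,x,y$,
\begin{equation}\label{rev}
p_n(x,y)\le\e_0^{-1}e^{V(x)-V(y)}p_n(y,x)\le\e_0^{-1}e^{V(x)-V(y)} .
\end{equation}
Suppose that $y$ lies between $0$ and $z$ (possibly $y=0$) and that $V(z)-V(y)\ge2L$. The walk must visit $y$ before $z$, so \eqref{rev} gives
\begin{equation}\label{barrier}
P_\omega[\tau(z)<2N]\le\sum_{n<2N}p_n(y,z)\le\frac{2}{\e_0N}.
\end{equation}
Finally, the function with increments $f(x+1)-f(x)=e^{V(x)}$ is harmonic for $Z$. By optional stopping, the walk started at $0$ therefore reaches $z$ before returning to $0$ with probability
\begin{equation}\label{ruin}
\omega_0\Big/\sum_{x=0}^{z-1}e^{V(x)}\quad\text{if }z>0,
\qquad\qquad
\omega_0\Big/\sum_{x=z}^{-1}e^{V(x)}\quad\text{if }z<0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propKey}]
The strong Markov property at the first visit to $k$ at or after time $N$ gives $u_N(k)\le\frac1N\sum_{n<N}p_n(k,k)$. By stationarity of the environment, the right-hand side has the same law as
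$$
g:=\frac1N\sum_{n=0}^{N-1}p_n(0,0).
$$
So it suffices to show that $\E\sqrt g\le CL^{-2}$.

Let $z\ne0$, and let $H(z)$ be the maximum of $V$ between $0$ and $z$. By \eqref{ruin}, the mean number of visits to $0$ before $\tau(z)$ is at most $\e_0^{-1}|z|e^{H(z)}$. The mean number of visits to $0$ between times $\tau(z)$ and $N-1$ is at most $\sum_{n<N}p_n(z,0)$, which is at most $N\e_0^{-1}e^{V(z)}$ by \eqref{rev}. Thus
\begin{equation}\label{green}
\e_0\,g\le\frac{|z|\,e^{H(z)}}{N}+e^{V(z)}\qquad\text{for every }z\ne0 .
\end{equation}

To choose $z$, fix an integer $a\ge1$ and let $T:=\inf\{x\ge1:V(x)\notin(-a,L/2)\}$. This stopping time is integrable, and $-a-a_0\le V(T)\le L/2+a_0$. Wald's identities state that $\E\,V(T)=0$ and $\E\,V(T)^2=\sigma^2\,\E\,T$. Since a centered variable with values in $[-s,t]$ has second moment at most $st$, they give
$$
\p\big[V(T)\ge L/2\big]\le\frac{a+a_0}{L/2},
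\qquad
\p\big[T>L^2\big]\le\frac{\E\,T}{L^2}\le\frac{(a+a_0)(L/2+a_0)}{\sigma^2L^2}.
$$
Hence, outside an event of probability at most $Ca/L$, the site $z=T$ satisfies
$$
|z|\le L^2,\qquad H(z)\le L/2,\qquad V(z)\le-a .
$$
The same argument applies, independently, on the negative half-line. If such a site exists on at least one side, then $\e_0g\le L^2N^{-1/2}+e^{-a}$ by \eqref{green}. Consequently $X:=\max(\e_0g-L^2N^{-1/2},0)$ satisfies
$$
\p\big[X>e^{-a}\big]\le (Ca/L)^2\qquad\text{for all integers }a\ge1 .
$$
Since $X\le1$, we conclude that
$$
\E\sqrt{\e_0g}\le LN^{-1/4}+\E\sqrt X
\le LN^{-1/4}+\sum_{a\ge1}e^{-(a-1)/2}\,\frac{Ca^2}{L^2}\le\frac{C}{L^2}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemConf}]
By the central limit theorem, there is $q<1$ such that $\p[V(\ell)<2L]\le q$ and $\p[V(-\ell)<2L]\le q$ for all large $N$. So, outside an event of probability at most $q^M$, one of the independent increments $V(i\ell)-V((i-1)\ell)$, $1\le i\le M$, is at least $2L$. By \eqref{barrier}, it follows that $\PP[\tau(M\ell)<2N]\le q^M+C/N$. The same bound holds for $\tau(-M\ell)$. The sum in the lemma is at most the sum of these two probabilities.
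\end{proof}

\section{The product of the walks}\label{secProd}

We add a superscript $(j)$ to the objects of Section \ref{secOne} when they refer to $Z^{(j)}$. For a SRW $S$ and $n\ge1$, the local limit theorem gives
\begin{equation}\label{srw}
\begin{aligned}
\PP[S_n=k]&\le Cn^{-1/2}&&\text{for all }k\in\Z,\\
\PP[S_n=k]&\ge c\,n^{-1/2}&&\text{if }|k|\le\sqrt n\text{ and }n-k\text{ is even.}
\end{aligned}
\end{equation}
Let $A_n$ be the event that the $d$ coordinates of $Y_n$ are equal, and let $A:=\{A_n\text{ i.o.}\}$. The following zero--one laws allow us to work with events of positive probability.

\begin{lem}\label{lem01}
{\rm(a)} $\p[Y\text{ is recurrent}]\in\{0,1\}$. \quad {\rm(b)} $\PP[A]\in\{0,1\}$.
\end{lem}

\begin{proof}
The vectors $(\omega^{(1)}_x,\dots,\omega^{(r)}_x)$, $x\in\Z$, are i.i.d., so the shift $(\theta\omega)^{(j)}_x:=\omega^{(j)}_{x+1}$ is ergodic. Let $v:=(1,\dots,1)\in\Z^d$. The law of $Y-v$ under $P^v_\omega$ is the law of $Y$ under $P_{\theta\omega}$. Moreover, $Y$ can jump from $0$ to $v$ and from $v$ to $0$. Thus $0$ is recurrent if and only if $v$ is. The set of environments in which $Y$ is recurrent is therefore $\theta$-invariant, which proves (a).

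Similarly, by the Markov property, $P_\omega[A]=1$ if and only if $P^v_\omega[A]=1$, and $P^v_\omega[A]=P_{\theta\omega}[A]$. So the invariant set $\{\omega:P_\omega[A]=1\}$ has probability $0$ or $1$. To obtain (b), it remains to check that $P_\omega[A]\in\{0,1\}$ for almost every $\omega$.

Almost surely, each coordinate of $Y$ is recurrent. (This is Solomon's theorem \cite{Solomon}. It is also the case $d=1$ of Theorem \ref{thmRec}, whose proof uses only (a).) Let $\xi_i$ be the $d$-tuple formed by the $i$-th excursions from $0$ of the $d$ coordinates. Under $P_\omega$ the $\xi_i$ are i.i.d., and they determine $Y$. Permuting finitely many of them changes $Y_n$ for only finitely many $n$, and so does not affect $A$. By the Hewitt--Savage zero--one law, $P_\omega[A]\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRec}]
1. If $r=0$ or $m\ge3$, the claim follows at once from \eqref{srw}.

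2. Let $m=2$ and $r\ge1$. By \eqref{srw}, the inequality $u\le\sqrt u$ on $[0,1]$, and Proposition \ref{propKey},
$$
\sum_{n=N}^{2N-1}\PP[Y_n=0]\le C\,\E\,u^{(1)}_N(0)\le C(\log N)^{-2}.
$$
This is summable along $N=2^i$. Hence $\sum_nP_\omega[Y_n=0]$ has finite expectation, and $Y$ is almost surely transient.

3. Let $m\le1$ and $r\ge1$, and put $\delta:=1/(4r)$. Let $\Gamma_N$ be the event that, for every $j\le r$,
$$
\min_{|x|\le\ell}V^{(j)}(x)>-\delta L,\qquad V^{(j)}(\ell)>2L,\qquad V^{(j)}(-\ell)>2L .
$$
This is an intersection of $2I$ independent events, one for each half-line of each environment. A Brownian motion on $[0,1]$ has positive probability to stay above $-\delta$ and end above $2$, so Donsker's theorem gives $\liminf_N\p[\Gamma_N]>0$. Hence, with positive probability, $\Gamma_N$ occurs for infinitely many $N$.

Let $N$ be large, $\omega\in\Gamma_N$ and $n\le N$. By \eqref{barrier} with $y=0$, we have $P_\omega[|Z^{(j)}_n|<\ell]\ge1/2$. Then \eqref{rev} and the Cauchy--Schwarz inequality give
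\begin{equation}\label{lower}
p^{(j)}_{2n}(0,0)\ge\sum_{|x|<\ell}p^{(j)}_n(0,x)\,p^{(j)}_n(x,0)
\ge\e_0N^{-\delta}\sum_{|x|<\ell}p^{(j)}_n(0,x)^2\ge\frac{\e_0N^{-\delta}}{8\ell}.
\end{equation}
Together with \eqref{srw}, this shows that on $\Gamma_N$,
$$
\sum_{n=1}^NP_\omega[Y_{2n}=0]\ge c\,N\cdot N^{-1/2}\big(N^{-\delta}/\ell\big)^r=c\,N^{1/4}\ell^{-r}.
$$
The right-hand side tends to infinity. So $Y$ is recurrent with positive probability, and almost surely by Lemma \ref{lem01}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCol}]
It suffices to prove each statement with $\PP$ in place of $P_\omega$. Note that under $\PP$ the $S^{(i)}$ are independent SRW, independent of $(Z^{(1)},\dots,Z^{(r)})$.

{\it Proof of (i).} Conditioning on $Z^{(1)}_n$ and using \eqref{srw}, we see that the four walks meet at time $n$ with probability at most $Cn^{-3/2}$. The Borel--Cantelli lemma applies.

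{\it Proof of (ii).} The Sinai walks can meet at time $n$ only at a site with the parity of $n$. So the lower bound in \eqref{srw} and Proposition \ref{propSame} give, for large $N$,
$$
\sum_{n=N}^{2N-1}\PP[A_n]\ge\frac cN\sum_{n=N}^{2N-1}\PP\Big[Z^{(1)}_n=\dots=Z^{(r)}_n,\ \big|Z^{(1)}_n\big|\le\sqrt N\Big]\ge c .
$$
Let $R_J:=\sum_{1\le n<2^J}\mathbf 1_{A_n}$. Summing over $N=2^i$, $i<J$, we get $\EE R_J\ge cJ$ for large $J$.

Next, condition on the Sinai walks. On $A_n\cap A_{n'}$, with $1\le n<n'$, each of the two SRW has a prescribed position at time $n$ and a prescribed increment between $n$ and $n'$. By \eqref{srw},
$$
\PP[A_n]\le\frac Cn,\qquad\PP[A_n\cap A_{n'}]\le\frac{C}{n(n'-n)},
$$
and therefore $\EE R_J^2\le CJ^2$. The Paley--Zygmund inequality now yields, for large $J$,
$$
\PP\big[R_J\ge\tfrac12\EE R_J\big]\ge\frac{(\EE R_J)^2}{4\,\EE R_J^2}\ge c .
$$
Since $\EE R_J\to\infty$, it follows that $\PP[A]>0$. By Lemma \ref{lem01}(b), $\PP[A]=1$.

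{\it Proof of (iii).} By \eqref{srw} and Proposition \ref{propIndep},
$$
\sum_{n=N}^{2N-1}\PP\big[S^{(1)}_n=S^{(2)}_n=Z^{(1)}_n=Z^{(2)}_n\big]
\le\frac CN\sum_{n=N}^{2N-1}\PP\big[Z^{(1)}_n=Z^{(2)}_n\big]\le\frac{C\log\log N}{(\log N)^2}.
$$
This is summable along $N=2^i$, and the Borel--Cantelli lemma applies again.
\end{proof}

\section{Meetings of two RWRE in independent environments}\label{secIndep}

\begin{proof}[Proof of Proposition \ref{propIndep}]
Transition probabilities are at most $1$, so for every $k$,
$$
\frac1N\sum_{n=N}^{2N-1}p^{(1)}_n(0,k)\,p^{(2)}_n(0,k)
\le\min\big(u^{(1)}_N(k),u^{(2)}_N(k)\big)\le\sqrt{u^{(1)}_N(k)}\,\sqrt{u^{(2)}_N(k)} .
$$
The last two factors are independent. By Proposition \ref{propKey}, their product has expectation at most $CL^{-4}$. We use this bound for $|k|<M\ell$. For the other sites we bound the minimum by $u^{(1)}_N(k)$ and apply Lemma \ref{lemConf}. Summing over $k$ gives
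$$
\frac1N\sum_{n=N}^{2N-1}\PP\big[Z^{(1)}_n=Z^{(2)}_n\big]\le 2M\ell\cdot CL^{-4}+2q^M+C/N .
$$
With $M:=\lceil2\log L/\log(1/q)\rceil$, the right-hand side is $O(L^{-2}\log L)$.
\end{proof}

\section{Simultaneous meetings of RWRE in the same environment}\label{secSame}

\begin{proof}[Proof of Proposition \ref{propSame}]
All $r$ walks have the same $p_n$ and the same $u_N$. Fix $M$ such that $2q^M\le1/4$, and let $B:=\{k\in\Z:|k|<M\ell\}$. By Lemma \ref{lemConf} and Proposition \ref{propKey}, there is a constant $K\ge1$ such that, for all large $N$,
$$
\sum_{k\in B}\E\,u_N(k)\ge\frac12,\qquad\sum_{k\in B}\E\sqrt{u_N(k)}\le K .
$$
Let $t:=(4K)^{-2}$. Every $u\ge0$ satisfies $u\le\sqrt{tu}+t^{1-r}u^r$, as one sees by separating the cases $u\le t$ and $u>t$. Apply this to $u=u_N(k)$, take expectations and sum over $B$. Since $\sqrt t\,K=1/4$, we obtain
$$
\sum_{k\in B}\E\big[u_N(k)^r\big]\ge t^{r-1}/4 .
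$$
For large $N$ we have $B\subset[-\sqrt N,\sqrt N]$. So the average in the proposition is at least
$$
\sum_{k\in B}\E\bigg[\frac1N\sum_{n=N}^{2N-1}p_n(0,k)^r\bigg]\ge\sum_{k\in B}\E\big[u_N(k)^r\big]\ge t^{r-1}/4,
$$
where the first inequality is Jensen's inequality for the average over $n$.
\end{proof}

\end{document}
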